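\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper,textwidth=16cm,textheight=23cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Mn}{M_n(\F_q)}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\DeclareMathOperator{\PG}{PG}

\title[Linear lower bounds for domination in total graphs]
{Linear lower bounds for domination in total graphs of finite rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the domination number of the total graph of $\Mn$
exceeds $n(q-1)/(9+\log_2q)$ for all $n\ge2$ and all $q$. The same
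holds for the number of translates of the singular matrices needed
to cover $\Mn$. Both numbers therefore have order exactly $n$ over
each finite field. The value $n(q-1)+1$ conjectured by Dol\v{z}an
and Oblak is correct up to a factor that is independent of $n$ and
is $O(\log q/\log\log q)$ as $q\to\infty$. We also show that maximal
partial spreads of $\PG(2n-1,q)$ have more than $n(q-1)/11$ members,
and we find the covering, domination, and total domination numbers
of $M_2(\F_p)$ for every odd prime $p$.
\end{abstract}

\maketitle

\section{Introduction}

Given matrices $A_1,\dots,A_m\in\Mn$, one may ask for a matrix $X$
that makes all the sums $X+A_i$ invertible. Counting produces such
an $X$ when $m<q$. It gives little more when $n$ is large, because
the singular matrices always make up at least $1/q$ of the ring.
How large $m$ may be is, in essence, the domination problem for the
total graph of $\Mn$.

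Let $R$ be a finite nonzero ring with identity. Its \emph{total
graph} $\tau(R)$, defined in the commutative case by Anderson and
Badawi~\cite{AB}, joins two different elements of $R$ whenever their
sum is a nonunit. We write $\gamma$ for the domination number of a
graph and $\gamma_t$ for the total domination number. Following
Dol\v{z}an and \v{S}krekovski~\cite{DS}, we call $D\subseteq R$ a
\emph{covering set} if for each $x\in R$ at least one of the sums
$x+d$, $d\in D$, is a nonunit. The least size of a covering set is
denoted by $\kappa(R)$. The covering sets of $\Mn$ are the
rank-metric codes with covering radius less than $n$.

Dol\v{z}an and Oblak~\cite{DO} found a dominating set of
$\tau(\Mn)$ with $n(q-1)+1$ elements. They conjectured that
\begin{equation}\label{For_conjecture}
 \gamma(\tau(R))=\min_i\{n_i(q_i-1)+1\}
 \quad\text{whenever}\quad
 R/J(R)\cong\prod_iM_{n_i}(\F_{q_i}),\quad n_i\ge2,
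\end{equation}
where $J(R)$ denotes the Jacobson radical. The main theorem
of~\cite{DS} refutes this for $M_2(\F_q)$ with $q$ odd, by showing
that
\begin{equation}\label{For_two}
 q+1\le\gamma(\tau(M_2(\F_q)))=\min\{\kappa(M_2(\F_q)),2q-2\}.
\end{equation}
It also gives $\kappa(M_2(\F_q))=2q-1$ for $q=3,4,5,7$. For all the
other rings in~\eqref{For_conjecture}, the same paper proves
$\gamma(\tau(R))=\kappa(R)$. Altogether, every ring
in~\eqref{For_conjecture} satisfies
\begin{equation}\label{For_reduction}
 \kappa(R)-1\le\gamma(\tau(R))\le\kappa(R)
 =\min_i\kappa(M_{n_i}(\F_{q_i}))\le\min_i\{n_i(q_i-1)+1\};
\end{equation}
see \cite[Theorem~1.1, Propositions~3.1 and~3.3, Corollary~6.4]{DS}.

What remains of the conjecture is thus a question about lower bounds
for $\kappa(\Mn)$. Handelman~\cite{Handelman} proved
$\kappa(\Mn)\ge q+1$ for $n\ge2$, and $\kappa(M_n(\F_2))\ge4$ for
$n\ge3$. The general estimates of Gadouleau and Yan
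\cite[Table~I]{GY} give $3\le\kappa(M_n(\F_2))\le n+1$ for
$4\le n\le7$, and Hadimani~\cite{Hadimani} poses the determination
of $\kappa(\Mn)$ as an open problem. For $n=2$ and $q\ge7$, the
bounds of \cite[Corollary~4.4]{DS} are $q+\lceil\sqrt q\rceil+2$ in
general and $(3q+5)/2$ for prime $q$. None of these lower bounds
grows with $n$.

We prove a bound that is linear in $n$, which is the best possible
order, and nearly linear in $q$ at the same time. To state its
sharper form, put
\[
 \Lambda(q)=1+\min_{2\le t\le q}
 \frac{\ln q+(q-1)\ln(1+t/q)}{\ln t},
\]
where $t$ is real. For instance, $\Lambda(3)<3.27$, and
$\Lambda(q)<7$ for all $q\le100$. The choice $t=\ln q/\ln\ln q$
shows that $\Lambda(q)\le(1+o(1))\ln q/\ln\ln q$ as $q\to\infty$.

\begin{theorem}\label{Tm_main}
Let $n\ge2$ and let $q$ be a power of the prime $p$.
\begin{enumerate}
\item[(a)] We have
\[
 \frac{n(q-1)}{9+\log_2q}<\kappa(\Mn)-1
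 \le\gamma(\tau(\Mn))\le n(q-1)+1.
\]
\item[(b)] Moreover,
\[
 \kappa(\Mn)-1>\frac{(n-5)(q-1)}{\Lambda(q)}
 \qquad\text{and}\qquad
 \kappa(M_n(\F_2))\ge\frac{n-1}2.
\]
\item[(c)] For $n=2$ we have $\kappa(M_2(\F_q))\ge2q-q/p$. If $p$
is odd, then
\[
 \gamma(\tau(M_2(\F_p)))=2p-2,\qquad
 \kappa(M_2(\F_p))=\gamma_t(\tau(M_2(\F_p)))=2p-1.
\]
\end{enumerate}
\end{theorem}

The proofs of (a) and (b) are completed in Section~\ref{Sec_sieve},
and that of (c) occupies Section~\ref{Sec_two}.
Corollary~\ref{Cor_rings} carries (a) over to all rings
in~\eqref{For_conjecture}. We do not settle whether
$\kappa(\Mn)=n(q-1)+1$ in general: for large $n$, our bounds leave a
factor of about $2$ when $q=2$, and of about $\Lambda(q)$ otherwise.

For covering sets whose members have pairwise invertible
differences, the factor can be made absolute. Recall that a
\emph{partial spread} of $\PG(2n-1,q)$ is a family of pairwise
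complementary $n$-dimensional subspaces of $\F_q^{2n}$. It is
\emph{maximal} if no further subspace can be added.

\begin{theorem}\label{Tm_spread}
For $n\ge2$, every maximal partial spread of $\PG(2n-1,q)$ has more
than $n(q-1)/11+2$ members.
\end{theorem}

Glynn~\cite{Glynn} obtained the lower bound $2q$ for $n=2$, and
De~Boeck~\cite{DeBoeck} used Glynn's method to obtain a bound of
about $2q$ for larger $n$.

Two ingredients of our proof appear for $n=2$ in
\cite[Sections~4 and~5]{DS}: the passage from matrices to subspaces,
and the use of the Alon--F\"uredi theorem~\cite{AF} on families
along which all the determinants are linear. We combine them with a
switching argument, of the kind familiar from McKay's work on
enumeration~\cite{McKay}, and with Whitney's broken-circuit form of
inclusion--exclusion~\cite{Whitney}.

Section~\ref{Sec_complements} restates the problem in terms of
common complements of subspaces. Section~\ref{Sec_switching}
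contains the main estimate, which says that short linear relations
are unlikely near a random common complement.
Section~\ref{Sec_sieve} shows that a covering set forces such
relations, and deduces the linear bounds. Section~\ref{Sec_two}
treats $2\times2$ matrices by a separate polynomial argument.

\section{Coverings and common complements}\label{Sec_complements}

Until the end of Section~\ref{Sec_sieve}, we fix $n\ge2$ and a
nonempty set $D=\{A_1,\dots,A_m\}$ in $\Mn$, and we put
\[
 \lambda=\frac{m-1}{q-1}.
\]
Every singular matrix annihilates one of the $(q^n-1)/(q-1)$
one-dimensional subspaces of $\F_q^n$, so there are fewer than
$q^{n^2}/(q-1)$ singular matrices. Hence
\begin{equation}\label{For_trivial}
 m\ge q\quad\text{and}\quad\lambda\ge1
 \qquad\text{if $D$ is a covering set.}
\end{equation}

In $V=\F_q^n\oplus\F_q^n$, consider the $n$-dimensional subspaces
\[
 L=\{(0,w):w\in\F_q^n\},\qquad
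 C_i=\{(v,-A_iv):v\in\F_q^n\}\quad(1\le i\le m).
\]
Let $\cU$ be the set of common complements of $C_1,\dots,C_m$ in
$V$. It is nonempty, since $L\in\cU$. The complements of $L$ are the
graphs $\{(v,Xv):v\in\F_q^n\}$ with $X\in\Mn$, and the graph of $X$
is a complement of $C_i$ exactly when $X+A_i$ is invertible.
Therefore
\begin{equation}\label{For_cover}
 D\text{ is a covering set}\quad\Longleftrightarrow\quad
 U\cap L\ne0\text{ for every }U\in\cU.
\end{equation}

Let $\Omega$ be the set of pairs $(U,E)$ in which $U\in\cU$ and $E$
is an $(n+1)$-dimensional subspace of $V$ containing $U$. The symbols
$\Pr$ and $\Ex$ refer to the uniform distribution on $\Omega$. For
$(U,E)\in\Omega$ and $I\subseteq\{1,\dots,m\}$, put
\[
 c_i=c_i(E)=E\cap C_i,\qquad S_I=S_I(E)=\sum_{i\in I}c_i.
\]
Each $c_i$ has dimension one, because $V=U\oplus C_i$. Call a linear
functional on $E$ \emph{admissible} if it vanishes on none of the
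$c_i$, and let $\alpha=\alpha(E)$ be the proportion of admissible
functionals in $E^*$. The members of $\cU$ inside $E$ are precisely
the kernels of the admissible functionals.

\begin{lemma}\label{L:many}
Let $(U,E)\in\Omega$.
\begin{enumerate}
\item[(a)] Every hyperplane $P$ of $U$ lies in at least
$q^{n-\lambda}$ members of $\cU$.
\item[(b)] We have $\alpha(E)\ge q^{-\lambda}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that if $m$ hyperplanes of $\PG(n,q)$ leave a point
uncovered, then they leave at least $q^{n-\lambda}$ points
uncovered. Place one of them at infinity. The product of the affine
equations of the others is a polynomial of degree at most $m-1$ that
is nonzero somewhere on $\F_q^n$. By \cite[Theorem~5]{AF}, such a
polynomial is nonzero at no fewer than $\min y_1\cdots y_n$ points,
where the minimum is over the integers $1\le y_j\le q$ with
$\sum_jy_j\ge nq-(m-1)$. Concavity of the logarithm gives
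$y\ge q^{(y-1)/(q-1)}$ for $1\le y\le q$, so this minimum is at least
$q^{n-\lambda}$.

(a) The $n$-dimensional subspaces containing $P$ are the points of
the projective space of $V/P$, which is a $\PG(n,q)$. Since
$P\cap C_i=0$, such a subspace meets $C_i$ nontrivially if and only
if it lies in the hyperplane $P+C_i$ of $V$. These $m$ hyperplanes
leave $U$ uncovered, and the first paragraph applies.

(b) The conditions $\varphi(c_i)=0$ define $m$ hyperplanes in the
projective space of $E^*$. A functional with kernel $U$ lies on none
of them. Hence at least $(q-1)q^{n-\lambda}$ of the $q^{n+1}$
functionals are admissible, and $(q-1)/q\ge1/2$.
\end{proof}

\section{Switchings and short relations}\label{Sec_switching}

The set $\cU$ may be a very small part of the Grassmannian, so
properties of a random subspace need not pass to a random member of
$\cU$. We avoid this difficulty by moving $U$ only through the
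subspaces that contain one of its hyperplanes, where
Lemma~\ref{L:many}(a) applies. The move is arranged so that all but
one of the $c_i$ in a given relation stay fixed. There are then very
few ways to keep the relation.

\begin{proposition}\label{Pr_switch}
Let $I\subseteq\{1,\dots,m\}$, and let $M$ be a subspace of $V$ that
is a complement of $C_i$ for every $i\in I$. Then
\[
 \Pr(S_I\cap M\ne0)\le2q^{|I|+\lambda-n}.
\]
\end{proposition}

\begin{proof}
For $J\subseteq I$, let $\cB_J$ be the set of pairs in $\Omega$ for
which $J$ is inclusion-minimal with the property $S_J\cap M\ne0$. We
shall prove that
\begin{equation}\label{For_minimal}
 \Pr(\cB_J)\le(q-1)^{|J|-2}q^{1+\lambda-n}.
\end{equation}
The proposition follows by summing over $J$, since
$\sum_{J\subseteq I}(q-1)^{|J|}=q^{|I|}$ and $q/(q-1)^2\le2$.

We may assume that $\cB_J\ne\varnothing$. Then $|J|\ge2$, because
$C_i\cap M=0$ for $i\in I$. On $\cB_J$ the sum $S_J$ is direct, for
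otherwise one summand could be omitted without changing it. Fix
$i\in J$, and put $J'=J\setminus\{i\}$ and $s=|J'|$. Thus
$1\le s\le n$.

\emph{Step 1.} Let $\cT$ be the set of triples $(U,E,G)$ such that
$(U,E)\in\Omega$, $\dim S_{J'}(E)=s$, and $G$ is a hyperplane of $E$
containing $S_{J'}(E)$. Let $\cT'$ consist of the triples in $\cT$
with $(U,E)\in\cB_J$ and $c_i(E)\not\subseteq G$. The space
$E/S_{J'}$ has dimension $n+1-s$. It has fewer than
$q^{n+1-s}/(q-1)$ hyperplanes, and exactly $q^{n-s}$ of them do not
contain a given one-dimensional subspace. Hence
\begin{equation}\label{For_triples}
 |\cT|\le\frac{q^{n+1-s}}{q-1}\,|\Omega|,\qquad
 |\cT'|=q^{n-s}\,|\cB_J|.
\end{equation}
For a triple in $\cT$ we have $G\cap C_j=c_j(E)\ne0$ for all
$j\in J'$, and so $G\notin\cU$. In particular $G\ne U$, so that
$E=U+G$ and $P=U\cap G$ has dimension $n-1$. Divide $\cT$ into
classes according to the pair $(G,P)$, and fix one nonempty class.

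\emph{Step 2.} The class has at least $q^{n-\lambda}$ members.
Indeed, let $U'$ be any member of $\cU$ containing $P$. Then
$U'\ne G$, so $U'\cap G=P$ and $E'=U'+G$ has dimension $n+1$. For
$j\in J'$, the one-dimensional space $c_j(E')$ contains $G\cap C_j$
and therefore equals it. Thus $S_{J'}(E')$ has dimension $s$ and
lies in $G$, and $(U',E',G)$ belongs to the class.
Lemma~\ref{L:many}(a) supplies at least $q^{n-\lambda}$ choices
of~$U'$.

\emph{Step 3.} At most $(q-1)^s$ members of the class lie in $\cT'$.
To see this, fix a vector $x_j$ spanning $G\cap C_j$ for each
$j\in J'$, and let $(U,E,G)\in\cT'$ be in the class. By the
minimality of $J$, there is a relation
\[
 \sum_{j\in J'}a_jx_j-x\in M,
 \qquad 0\ne x\in c_i(E),\quad a_j\in\F_q^\times.
\]
Since $V=C_i\oplus M$, the vector $x$ is the projection of
$\sum_ja_jx_j$ onto $C_i$ along $M$. Proportional tuples $(a_j)$ give
proportional vectors $x$. There are consequently at most
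$(q-1)^{s-1}$ possibilities for $c_i(E)$, and hence for
$E=G+c_i(E)$. Once $E$ is known, $U$ is one of the $q+1$ hyperplanes
of $E$ through $P$. Two of these, namely $G$ and $P+c_i(E)$, are not
in $\cU$, which leaves at most $q-1$ choices.

\emph{Step 4.} Steps 2 and 3 apply to every class, so
$|\cT'|\le(q-1)^sq^{\lambda-n}|\cT|$. By~\eqref{For_triples},
\[
 \frac{|\cB_J|}{|\Omega|}\le(q-1)^{s-1}q^{1+\lambda-n},
\]
which is~\eqref{For_minimal}.
\end{proof}

\section{Linear lower bounds for coverings}\label{Sec_sieve}

We count admissible functionals by inclusion--exclusion. Dependent
families of the $c_i$ are removed from the count by Whitney's
broken-circuit argument~\cite{Whitney}, which we recall. For
$(U,E)\in\Omega$ and $I\subseteq\{1,\dots,m\}$, call an index
$i\in\{1,\dots,m\}$ a \emph{witness} for $I$ if
\[
 c_i\subseteq S_{\{j\in I\,:\,j>i\}}.
\]
Let $\cN=\cN(E)$ be the family of sets without a witness. If
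$I\in\cN$, then in particular no element of $I$ is a witness, so
$\dim S_I=|I|$.

\begin{lemma}\label{L:sieve}
For every subspace $K$ of $E$, the proportion of functionals in
$E^*$ that are admissible and vanish on $K$ equals
\[
 \sum_{I\in\cN}(-1)^{|I|}q^{-\dim(S_I+K)}.
\]
In particular, $\alpha=\sum_{I\in\cN}(-1/q)^{|I|}$.
\end{lemma}

\begin{proof}
Inclusion--exclusion gives the same formula with $I$ ranging over all
subsets of $\{1,\dots,m\}$. If $I\notin\cN$, let $i$ be its largest
witness, and let $I'$ be the symmetric difference of $I$ and $\{i\}$.
Then $S_{I'}=S_I$. The sets $I$ and $I'$ have the same elements
greater than $i$, so $i$ is also the largest witness for $I'$. Thus
$I\mapsto I'$ pairs off the terms outside $\cN$, and the two terms
of each pair cancel.
\end{proof}

We measure the relations between $L$ and the $c_i$ by
\[
 \Delta=\Delta(E)=\sum_{\substack{I\in\cN\\ S_I\cap L\ne0}}q^{-|I|},
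 \qquad
 \xi=\xi(E)=\min\Bigl\{1,\frac{\Delta}{\alpha}\Bigr\}.
\]

\begin{proposition}\label{Pr_forced}
If $D$ is a covering set, then $\Ex\,\xi>1/3$.
\end{proposition}

\begin{proof}
We estimate $\Pr(E\cap L\subseteq U)$ in two ways.

First fix $U$. If $E\cap L\not\subseteq U$, then $E\subseteq U+L$.
By~\eqref{For_cover}, the space $(U+L)/U$ has dimension at most
$n-1$. The proportion of the choices of $E$ that lie in $U+L$ is
therefore at most $(q^{n-1}-1)/(q^n-1)<1/2$. Hence
\begin{equation}\label{For_half}
 \Pr(E\cap L\subseteq U)>\frac12.
\end{equation}

Now fix $E$, and put $K=E\cap L$ and $d=\dim K$. Since
$\dim E+\dim L=2n+1$, we have $d\ge1$. Let $\beta$ be the proportion
in Lemma~\ref{L:sieve} for this $K$. Given $E$, the subspace $U$ is
distributed as the kernel of a uniformly chosen admissible
functional, so $\Pr(K\subseteq U\mid E)=\beta/\alpha$. For
$I\in\cN$ we have $|I|\le\dim(S_I+K)\le|I|+d$, with equality on the
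right if $S_I\cap L=0$. Lemma~\ref{L:sieve} thus gives
$\beta-q^{-d}\alpha\le(1-q^{-d})\Delta$. As $\beta/\alpha\le1$, it
follows that
\[
 \frac{\beta}{\alpha}\le q^{-d}+(1-q^{-d})\xi=\xi+q^{-d}(1-\xi).
\]
If $d=1$, then by~\eqref{For_cover} every member of $\cU$ inside $E$
contains $K$. In that case $\beta/\alpha=1$, which forces $\xi=1$.
If $d\ge2$, then $q^{-d}\le1/4$. In both cases
$\beta/\alpha\le\frac14+\frac34\xi$. Averaging over $E$ and
using~\eqref{For_half}, we obtain
$\frac12<\frac14+\frac34\,\Ex\,\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(a) and (b)]
Let $D$ be a covering set of size $m=\kappa(\Mn)$. Let $2\le t\le q$
and put $\theta=\log_qt\in(0,1]$. Since $x\le x^\theta$ for
$0\le x\le1$, Proposition~\ref{Pr_switch} with $M=L$ yields
\[
 \Pr(S_I\cap L\ne0)\le\bigl(2q^{|I|+\lambda-n}\bigr)^\theta
 \le2t^{|I|+\lambda-n}
\]
for every $I\subseteq\{1,\dots,m\}$. Summing over all $I$ with the
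weights $q^{-|I|}$, we find
\[
 \Ex\,\Delta\le2t^{\lambda-n}(1+t/q)^m
 \le4t^{\lambda-n}(1+t/q)^{(q-1)\lambda}.
\]
Lemma~\ref{L:many}(b) gives $\xi\le2q^\lambda\Delta$. Hence, by
Proposition~\ref{Pr_forced},
\[
 t^{n-\lambda}<24\,q^\lambda(1+t/q)^{(q-1)\lambda}.
\]
Take logarithms to the base $t$ and note that $\log_t24<5$. For the
best choice of $t$, the result is
\begin{equation}\label{For_key}
 n<\lambda\Lambda(q)+5,
\end{equation}
which is the first inequality in~(b).

The choice $t=2$ shows that
$\Lambda(q)\le1+\log_2q+2/\ln2<4+\log_2q$. Since $\lambda\ge1$
by~\eqref{For_trivial}, inequality~\eqref{For_key} implies
\[
 n<\lambda\bigl(\Lambda(q)+5\bigr)<\lambda(9+\log_2q).
\]
This proves the first inequality in~(a), and also that its
denominator may be replaced by $\Lambda(q)+5$. The other two
inequalities are contained in~\eqref{For_reduction}.

Finally, let $q=2$, so that $\lambda=m-1$. We have $\xi=0$ unless
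$S_{\{1,\dots,m\}}\cap L\ne0$. Propositions~\ref{Pr_forced}
and~\ref{Pr_switch} therefore give
\[
 \frac13<\Pr(S_{\{1,\dots,m\}}\cap L\ne0)\le2^{2m-n}.
\]
The integer $2m-n$ is thus at least $-1$.
\end{proof}

\begin{corollary}\label{Cor_rings}
Let $R$ be a finite ring with
$R/J(R)\cong\prod_iM_{n_i}(\F_{q_i})$, where all $n_i\ge2$. Then
\[
 \min_i\frac{n_i(q_i-1)}{9+\log_2q_i}
 <\gamma(\tau(R))\le\min_i\{n_i(q_i-1)+1\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{Tm_main}(a) to each factor
in~\eqref{For_reduction}.
\end{proof}

The dependence of $\Lambda(q)$ on $q$ comes from
Lemma~\ref{L:many}(b), which allows $\alpha$ to be as small as
$q^{-\lambda}/2$. When the $C_i$ are pairwise complementary,
Proposition~\ref{Pr_switch} also controls the relations among the
$c_i$ themselves. We may then compare $\alpha$ with $(1-1/q)^m$
instead.

\begin{proof}[Proof of Theorem~\ref{Tm_spread}]
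Choose coordinates in which one member of the partial spread is $L$.
The other members are complements of $L$, so they are the subspaces
$C_1,\dots,C_m$ belonging to some nonempty set $D\subseteq\Mn$. By
maximality and~\eqref{For_cover}, $D$ is a covering set.

Call $I$ \emph{exceptional} if $I\notin\cN$ or $S_I\cap L\ne0$. Let
$\Delta'$ be the sum of $q^{-|I|}$ over the exceptional sets, and put
$\alpha_0=(1-1/q)^m=\sum_I(-1/q)^{|I|}$. Lemma~\ref{L:sieve} gives
$\alpha\ge\alpha_0-(\Delta'-\Delta)$. If $\Delta'<\alpha_0$, then
$\Delta\le\Delta'$ implies
\[
 \xi\le\frac{\Delta}{(\alpha_0-\Delta')+\Delta}
 \le\frac{\Delta'}{\alpha_0}.
\]
If $\Delta'\ge\alpha_0$, the inequality $\xi\le\Delta'/\alpha_0$ is
trivial.

If $i$ is a witness for $I$, then $i<m$ and
$S_{\{j\in I:j>i\}}\cap C_i\ne0$. Proposition~\ref{Pr_switch} applies
to this event with $M=C_i$. Together with the case $M=L$, it shows
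that $I$ is exceptional with probability at most
$2mq^{|I|+\lambda-n}$. As in the previous proof, we may raise this
bound to the power $\theta=\log_q2$. By~\eqref{For_trivial} we have
$m\le\lambda q$, so $(2m)^\theta\le4\lambda$.
Proposition~\ref{Pr_forced} now gives
\[
 \frac13<\frac{\Ex\,\Delta'}{\alpha_0}
 \le4\lambda\,2^{\lambda-n}\,\frac{(1+2/q)^m}{(1-1/q)^m}
 =4\lambda\,2^{\lambda-n}\Bigl(1+\frac3{q-1}\Bigr)^{(q-1)\lambda+1}
 \le16\lambda\,2^{\lambda-n}e^{3\lambda}.
\]
Since $48\lambda\le48^\lambda$ for $\lambda\ge1$, we obtain
$2^n<(96e^3)^\lambda<2^{11\lambda}$. Thus $\lambda>n/11$, and the
partial spread has $m+1=(q-1)\lambda+2$ members.
\end{proof}

\section{Matrices of size two}\label{Sec_two}

For $n=2$ we use a degree argument in the tradition of the proofs of
the affine blocking-set bound by Jamison~\cite{Jamison} and by
Brouwer and Schrijver~\cite{BS}. The degree of a function
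$\F_q^k\to\F_q$ is the least total degree of a polynomial that
represents it. We need a theorem of Friedl and Sudan~\cite{FS}.
\emph{Let $q$ be a power of the prime $p$, and let
$0\le d\le q-q/p-1$. If the restriction of $h:\F_q^2\to\F_q$ to
every affine line has degree at most $d$, then $h$ has degree at
most $d$.}

\begin{lemma}\label{L:values}
Suppose that $A_1,\dots,A_m$, not necessarily distinct, form a
covering set of $M_2(\F_q)$, where $m=2q-q/p-1$. Then for every
nonzero $v\in\F_q^2$, the vectors $A_iv$ take at most $q-1$ values.
\end{lemma}

\begin{proof}
Translating the covering set, we may assume that $A_m=0$. Put
$d=m-q=q-q/p-1$, so that $0\le d\le q-2$. With $I_2$ denoting the
identity matrix, define
\[
 f(Y)=\prod_{i=1}^{m-1}\det(I_2+A_iY),\qquad
 h(y)=f(vy^T)=\prod_{i=1}^{m-1}(1+y^TA_iv)
\]
for $Y\in M_2(\F_q)$ and $y\in\F_q^2$. If $Y$ is invertible, then
$Y^{-1}+A_i$ is singular for some $i<m$, and so $f(Y)=0$.

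Let $y_0,y_1$ be any basis of $\F_q^2$, choose $w$ independent of
$v$, and put
\[
 g(s,u)=f\bigl(vy_0^T+(sv+uw)y_1^T\bigr).
\]
For a fixed matrix $B$, the determinant $\det(B+xy_1^T)$ is an affine
polynomial in $x$. Hence the polynomial $g$ has degree at most $m-1$.
The argument of $f$ is invertible when $u\ne0$, so
\[
 h(y_0+sy_1)=g(s,0)=\sum_{u\in\F_q}g(s,u)\qquad(s\in\F_q).
\]
Monomials of degree less than $q-1$ in $u$ contribute nothing to the
sum. The right-hand side therefore has degree at most $m-q=d$ in $s$.
This shows that $h$ has degree at most $d$ on each line that misses
the origin.

To treat the line $\F_qy_1$, reduce $h(ry_0+sy_1)$ modulo $s^q-s$ and
write the result as $\sum_{j=0}^{q-1}h_j(r)s^j$. For $j>d$, the
polynomial $h_j$ has degree at most $m-1-j\le q-2$. By the previous
paragraph, it vanishes at all $q-1$ nonzero values of $r$, so it is
zero. Thus $h$ has degree at most $d$ on the lines through the origin
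as well.

By the Friedl--Sudan theorem, $h$ is represented by a polynomial $H$
of degree at most $d$, and $H\ne0$ because $h(0)=1$. Each nonzero
value $b$ among the $A_iv$ gives a line $1+y^Tb=0$ on which $H$
vanishes. Since $d<q$, the equation of this line divides $H$.
Different values give different lines, so there are at most $d$
nonzero values, and at most $d+1\le q-1$ values in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tm_main}(c)]
Suppose that $\kappa(M_2(\F_q))<2q-q/p$. Repeating elements if
necessary, we obtain $A_1,\dots,A_m$ as in Lemma~\ref{L:values}.
Every $X\in M_2(\F_q)$ satisfies $Xv=-A_iv$ for some $i$ and some
$v\ne0$. Up to scalars there are $q+1$ choices of $v$. By the lemma,
each of them accounts for at most $(q-1)q^2$ matrices $X$. This gives
$q^4\le(q+1)(q-1)q^2$, which is false.

For $q=p$, the bound just proved and \cite[Proposition~3.1(b)]{DS}
give
\[
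 2p-1\le\kappa(M_2(\F_p))\le\gamma_t(\tau(M_2(\F_p)))\le2p-1.
\]
If $p$ is odd, then $\gamma(\tau(M_2(\F_p)))=2p-2$
by~\eqref{For_two}.
\end{proof}

\end{document}
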